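\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notrem}[theorem]{Notation and Remark}
\newtheorem{defrem}[theorem]{Definition and Remark}

\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\m}{\mathfrak m}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\ol}{\overline}

\begin{document}

\begin{center}
{\Large\bf Lefschetz sequences and the strong Lefschetz property\\[1ex]
for finite free extensions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
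\end{center}
\bigskip

\begin{quote}
{\footnotesize
{\sc Abstract.}\
Let $B$ be a graded Artinian algebra over a field of characteristic zero.
({\em We do not assume that $B$ contains a non-zero linear form.})
We replace the strong Lefschetz element in the theorems of Harima and Watanabe
by a {\em Lefschetz sequence}, whose members may have arbitrary degrees.
We prove the following.
\begin{itemize}
\item[1.] The criterion by central simple modules extends to elements $z$ of any degree,
and has a converse. In particular, for {\em every} linear form $z$ of a Gorenstein algebra $A$,
the ring $\Gr_{(z)}(A)$ has the strong Lefschetz property exactly when all central
simple modules of $(A,z)$ do.
\item[2.] In the theorem on finite free extensions, a Lefschetz sequence for the base suffices,
provided that its members acquire suitable roots in the extension.
\item[3.] Adjoin to an algebra with the K\"ahler package the $d$-th roots of nef classes
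whose sum is ample. The result has the strong Lefschetz property.
\item[4.] For all $a,d,n$, the power sums of degrees $ad,(a+1)d,\ldots,(a+n-1)d$ in $n$
variables define an algebra with the strong Lefschetz property. This covers every complete
intersection of $n$ power sums whose degrees form an arithmetic progression with difference at most $n$.
\end{itemize}
}
\end{quote}

\section{Introduction}

Whether every standard graded Artinian complete intersection in characteristic zero has the strong
Lefschetz property (SLP) is an open problem; see \cite{BMMN} for recent progress on its weak form.
Two general tools are due to Harima and Watanabe \cite[Theorems 5.2, 5.4 and 6.1]{HW}.
The first deduces the SLP of an algebra from that of the central simple modules of a linear form.
The second says that a finite free extension $B\to A$ has the SLP when the base and the fiber do.
Both allow a non-standard grading, but both rest on an element of degree one.
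The purpose of this paper is to remove that restriction.

An example shows what is gained. Let $R=K[x_1,\ldots,x_n]$, let $p_j=x_1^j+\cdots+x_n^j$, and put
\[
A=R/(p_{ad},\,p_{(a+1)d},\,\ldots,\,p_{(a+n-1)d}).
\]
For $d=1$ the SLP of $A$ is \cite[Proposition 7.1]{HW}, where the subring of symmetric
elements serves as the base. For $d>1$ that subring can fail the SLP: if $n=2$, $a=1$ and $d=3$,
its Hilbert function is $(1,1,2,1,2,1,1)$. Another natural base is the subring $B$ generated by
$x_1^d,\ldots,x_n^d$, but $B_1=0$. We show that $B$ can be used all the same.

Central simple modules make sense for a homogeneous element of any degree. We call
$z_1,\ldots,z_r$ a {\em Lefschetz sequence} if the modules obtained by taking central simple modules
for $z_1$, then for $z_2$, and so on, are each concentrated in the expected degree
(Section~\ref{s:csm}). A strong Lefschetz element is the same thing as a Lefschetz sequence consisting
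of one linear form. For a standard graded Artinian algebra $B=K[y_1,\ldots,y_n]/J$ we obtain
\[
\begin{array}{c}\text{K\"ahler package,}\\ y_i \text{ nef}\end{array}
\ \Rightarrow\
\begin{array}{c}y_1,\ldots,y_n\text{ is a}\\ \text{Lefschetz sequence}\end{array}
\ \Rightarrow\
\begin{array}{c}R/J(x_1^d,\ldots,x_n^d)\\ \text{has the SLP for all }d,\end{array}
\]
where $K=\RR$ in the first implication.

Our main theorems are Theorems~\ref{t:csm} and~\ref{t:free}.
Theorem~\ref{t:csm} is the criterion by central simple modules for an element of arbitrary degree.
For Gorenstein algebras it also reverses, for each fixed $z$, the implication from the central simple
modules to $\Gr_{(z)}(A)$ proved in \cite{HW0,HW}.
Theorem~\ref{t:free} concerns free extensions of a base with a Lefschetz sequence.
The case of a single linear form is \cite[Theorem 6.1]{HW}, together with its extension to large
characteristic by Iarrobino, Macias Marques and McDaniel \cite{IMM}.
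Those results require the base to have the SLP. Examples in which the extension has the SLP and
the base does not are found in \cite{HW,IMM,MCIM}; Theorem~\ref{t:free} gives a general
sufficient condition that applies to such bases.

In Section~\ref{s:hr} we obtain Lefschetz sequences from the Hodge--Riemann relations, using a theorem of
Amini, Huh and Larson \cite{AHL}. In Section~\ref{s:power} we prove that the algebra $A$ above has the SLP.
The closest earlier result is that of Harima, Isogawa and Watanabe \cite{HIW}, who place the case $d=1$
in a larger family by taking central simple modules one variable at a time.
That procedure is the model for our definition, and we extend their whole family to every $d$.
Section~\ref{s:more} treats two further families. One has two arbitrary symmetric generators.
The other contains both $A$ and the cohomology rings of regular nilpotent Hessenberg varieties of type A.
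Progressions whose difference does not divide the first term are not settled here
(Remark~\ref{r:open}).

Section~\ref{s:prelim} collects the linear algebra we need. The method of degenerating to an associated graded
module is taken from \cite{HW0,HW}; see also \cite{IMM}.

\section{Graded vector spaces and Lefschetz elements}\label{s:prelim}

The field $K$ is infinite. Graded algebras are commutative, finitely generated and non-negatively graded,
with $K$ in degree zero, and maps between them preserve degrees. Modules over Artinian algebras, and the graded
vector spaces of this section, are finite-dimensional and non-negatively graded.
We write $h_V(q)$ for the Hilbert series of $V$.
We say that $K$ is {\em $c$-good} if its characteristic is zero or greater than $c$.

\begin{definition}
Let $c$ be an integer. An endomorphism $\ell$ of degree one of a graded vector space $V$ is
{\em Lefschetz of weight $c$} if $\ell^{c-2i}:V_i\to V_{c-i}$ is bijective for every integer $i\le c/2$.
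A module has the {\em SLP of weight $c$} if some linear form acts on it in this way.
\end{definition}

In that case $h_V$ is symmetric about $c/2$. Thus the weight of a non-zero module is determined,
and we often omit it. This is the SLP in the sense of \cite{HW}.
The linear forms that are Lefschetz of weight $c$ on a given module form a Zariski open set.
The next three lemmas are standard.

\begin{lemma}\label{l:ext}
Let $\ell$ preserve a finite filtration of $V$ by graded subspaces, with successive quotients $W_f$.
If $\ell$ is Lefschetz of weight $c$ on each $W_f$, then it is so on $V$.
The converse holds if each $h_{W_f}$ is symmetric about $c/2$.
\end{lemma}

\begin{proof}
Under either hypothesis, $\ell^{c-2i}:V_i\to V_{c-i}$ has a block triangular matrix with square
diagonal blocks. These blocks are the corresponding maps for the $W_f$.
\end{proof}

\begin{lemma}\label{l:tensor}
Let $g$ and $w$ be endomorphisms of degree one of non-zero graded vector spaces $V$ and $W$.
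Put $\ell=g\otimes1+1\otimes w$.
\begin{enumerate}
\item If $g,w$ are Lefschetz of weights $b,b'$ and $K$ is $(b+b')$-good, then $\ell$ is Lefschetz of weight $b+b'$.
\item If $\ell$ is Lefschetz of weight $c$, then $g,w$ are Lefschetz, with weights adding up to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $V=\bigoplus\mathcal V_i$ and $W=\bigoplus\mathcal W_j$ as sums of graded Jordan blocks.
Each block is Lefschetz, say of weight $b_i$ or $b'_j$.
Statement (1) reduces to the fact that $x+y$ is Lefschetz on $K[x,y]/(x^r,y^s)$ when $K$ is
$(r+s-2)$-good; see \cite[Proposition 3.4]{HW} and, in positive characteristic, \cite{Cook}.
In (2), $\ell$ is Lefschetz of weight $c$ on each direct summand $\mathcal V_i\otimes\mathcal W_j$.
Hence $b_i+b'_j=c$ for all $i,j$. So the $b_i$ are all equal, and so are the $b'_j$.
\end{proof}

\begin{lemma}\label{l:deform}
Let $V=F^0\supset F^1\supset\cdots\supset 0$ be a finite filtration by graded subspaces.
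Let $g,w$ be endomorphisms of degree one with $gF^j\subset F^j$ and $wF^j\subset F^{j+1}$.
Let $g^*,w^*$ be the induced maps on $\bigoplus F^j/F^{j+1}$, where $w^*$ raises $j$ by one.
If $g^*+w^*$ is Lefschetz of weight $c$, then so is $g+\lambda w$ for all but finitely many $\lambda\in K$.
\end{lemma}

\begin{proof}
Choose a graded splitting $V=\bigoplus V^j$ of the filtration, and let $\tau_t$ act on $V^j$ by $t^j$.
Then $\tau_t(g+t^{-1}w)\tau_t^{-1}$ is a polynomial in $t$ with constant term $g^*+w^*$.
The determinants in question are therefore polynomials in $t$ that do not vanish at $t=0$.
\end{proof}

\section{Central simple modules of elements of arbitrary degree}\label{s:csm}

In this section and the next two, $B$ is a graded Artinian algebra with maximal ideal $\m$.
A homogeneous element always comes with a specified positive degree, even when it is zero.

\begin{defrem}
Let $z\in B_d$ and let $M$ be a $B$-module. For $f\ge1$ put
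\[
U_f(M,z)=\frac{(0:_Mz^f)+zM}{(0:_Mz^{f-1})+zM}.
\]
This is a module over $B/(z)$. We call the non-zero $U_f(M,z)$ the {\em central simple modules} of $(M,z)$.
For $d=1$ and $M=B$ they are the modules of \cite{HW0,HW}, indexed here by the size of the Jordan block.
If $M$ is written as a sum of graded Jordan blocks for $z$, the generators of the blocks of size $f$
give a basis of $U_f=U_f(M,z)$. Hence
\begin{equation}\label{e:hilb}
h_M(q)=\sum_f h_{U_f}(q)\,(1+q^d+\cdots+q^{d(f-1)}).
\end{equation}
\end{defrem}

Let $Z$ be a variable of degree $d$. We regard $\Gr_{(z)}(M)=\bigoplus_k z^kM/z^{k+1}M$, with the
grading inherited from $M$, as a module over $(B/(z))[Z]$.

\begin{lemma}\label{l:filt}
$\Gr_{(z)}(M)$ has a filtration by submodules with successive quotients $U_f\otimes_KK[Z]/(Z^f)$, $f\ge 1$.
\end{lemma}

\begin{proof}
Let $G_f$ be the submodule generated by the image of $0:_Mz^f$ in $M/zM$. It is killed by $Z^f$.
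The initial forms of the basis elements in the Jordan blocks of size at most $f$ form a basis of $G_f$.
So the natural surjection $U_f\otimes_KK[Z]/(Z^f)\to G_f/G_{f-1}$ is bijective.
\end{proof}

We call $M$ {\em self-dual of weight $b$} if it has a non-degenerate symmetric bilinear form for which
the elements of $B$ are self-adjoint and $\langle M_i,M_j\rangle=0$ unless $i+j=b$.
A Gorenstein algebra of socle degree $b$ is an example. The following extends \cite[Proposition 5.3]{HW}.

\begin{lemma}\label{l:dual}
If $M$ is self-dual of weight $b$, then $U_f(M,z)$ is self-dual of weight $b-d(f-1)$.
\end{lemma}

\begin{proof}
Consider the form $\langle z^{f-1}u,v\rangle$ on $0:_Mz^f$. An element $u$ lies in its radical
if and only if $z^{f-1}u\in(0:_Mz^f)^\perp=z^fM$. This means that $u\in(0:_Mz^{f-1})+zM$.
So the quotient by the radical is $U_f$.
\end{proof}

\begin{definition}\label{d:seq}
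We define {\em Lefschetz sequences of weight $b$} for $M$ by induction on the length.
The empty sequence is one if $M_i=0$ for all $i\ne b/2$.
A sequence $z_1,\ldots,z_r$ of homogeneous elements of degrees $d_1,\ldots,d_r$ is one if, for every $f\ge1$,
the sequence $z_2,\ldots,z_r$ is a Lefschetz sequence of weight $b-d_1(f-1)$ for $U_f(M,z_1)$.
\end{definition}

\begin{remark}\label{r:seq}
\begin{enumerate}
\item A single linear form is a Lefschetz sequence of weight $b$ exactly when all its Jordan blocks
are centered at $b/2$, that is, when it is Lefschetz of weight $b$.
\item A Lefschetz sequence remains one if all degrees in $B$ and $M$ are multiplied by the same positive
integer. It also remains one if $z_i$ is changed by an element of $(z_1,\ldots,z_{i-1})$ of degree $d_i$.
\item If $M$ has a Lefschetz sequence of weight $b$, then $h_M$ is symmetric about $b/2$, by \eqref{e:hilb}
and induction. So by Lemma~\ref{l:dual} the weights need not be checked when $M$ is self-dual.
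In that case $z_1,\ldots,z_r$ is a Lefschetz sequence as soon as $z_2,\ldots,z_r$ is one, of some weight,
for each central simple module of $(M,z_1)$.
\end{enumerate}
\end{remark}

\section{The strong Lefschetz property for associated graded modules}\label{s:gr}

An element of degree $d>1$ yields linear forms only after an extension of the algebra.
We first describe the extensions to be used.

\begin{defrem}\label{d:cover}
A {\em cover of degree $d$} is a graded algebra $C$ that contains the polynomial ring $K[Z]$, with
$\deg Z=d$, and is finite and free over it. We write $\rho(C)$ for its rank and $e(C)$ for the top
degree of $C/ZC$. We call $C$ a {\em Lefschetz cover} if $C/Z^fC$ has the SLP for every $f\ge1$.
The weight is then necessarily $e(C)+d(f-1)$. Here are two examples.
\begin{enumerate}
\item $C=K[x]$ with $\deg x=1$ and $Z=x^d$. We have $\rho(C)=d$.
\item In characteristic zero, $C=K[u,v]/(\gamma)$ with $\deg u=\deg v=1$, where $\gamma$ and $Z$ are any two coprime
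non-constant binary forms. This is a Lefschetz cover by \cite[Proposition 4.4]{HMNW}.
\end{enumerate}
\end{defrem}

\begin{notrem}\label{n:setup}
Let $z\in B_d$ and let $C$ be a cover of degree $d$. Put $B_C=B\otimes_{K[Z]}C$, where $Z$ acts on $B$ as $z$.
Let $A$ be a non-zero graded algebra that is finite and free over $B_C$, and put $\ol A=A/C_+A$.
Then $\ol A$ is free over $B_C/C_+B_C=B/(z)$. For an $A$-module $N$ put
\[
\Gr_C(N)=\bigoplus_{j\ge0}C_{\ge j}N/C_{\ge j+1}N ,
\]
with the grading inherited from $N$. This is a module over $\ol A\otimes_KC$, where $C_i$ raises $j$ by $i$.
If $d=1$, $C=K[Z]$ and $A=B$, then $\Gr_C(A)=\Gr_{(z)}(A)$.
\end{notrem}

\begin{theorem}\label{t:csm}
In the setting of {\rm\ref{n:setup}}, let $M$ be a $B$-module and put $N=M\otimes_BA$.
Let $c$ be an integer such that $K$ is $c$-good. Consider the following conditions.
\begin{itemize}
\item[(i)] For every $f$ with $U_f(M,z)\ne0$, the algebra $C/Z^fC$ has the SLP, and the $\ol A$-module
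$U_f(M,z)\otimes_B\ol A$ has the SLP of weight $c-e(C)-d(f-1)$.
\item[(ii)] $\Gr_C(N)$ has the SLP of weight $c$.
\item[(iii)] $N$ has the SLP of weight $c$.
\end{itemize}
Then {\rm(i)} $\Rightarrow$ {\rm(ii)} $\Rightarrow$ {\rm(iii)}.
If $M$ is self-dual and $A$ is Gorenstein, then {\rm(i)} and {\rm(ii)} are equivalent.
\end{theorem}

\begin{proof}
{\em Step 1:} We compute $\Gr_C(N)$. Put $M_C=M\otimes_{K[Z]}C=M\otimes_BB_C$.
If $u\in z^kM$ and $\gamma\in C_i$, then $u\otimes\gamma\in C_{\ge dk+i}M_C$.
Its class modulo $C_{\ge dk+i+1}M_C$ depends only on $u$ modulo $z^{k+1}M$. This defines a map
\[
\Gr_{(z)}(M)\otimes_{K[Z]}C\longrightarrow\Gr_C(M_C)
\]
of modules over $(B/(z))\otimes_KC$. As a linear map it respects any decomposition of $M$ into Jordan blocks.
For a block of size $f$ it is the identity of $C/Z^fC$, up to a shift. So it is bijective.

The subspaces $C_{\ge j}M_C$ are $B_C$-submodules, and their successive quotients are killed by $C_+$.
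Since $N=M_C\otimes_{B_C}A$ and $A$ is flat over $B_C$, we get
\[
\Gr_C(N)\cong\Gr_C(M_C)\otimes_{B/(z)}\ol A
\cong\Gr_{(z)}(M)\otimes_{(B/(z))[Z]}(\ol A\otimes_KC).
\]
The algebra $\ol A\otimes_KC$ is free over $(B/(z))[Z]$. By Lemma~\ref{l:filt}, $\Gr_C(N)$ therefore has a filtration
by $(\ol A\otimes_KC)$-submodules with successive quotients
\[
W_f=\bigl(U_f(M,z)\otimes_B\ol A\bigr)\otimes_KC/Z^fC .
\]

\noindent{\em Step 2:} Every linear form of $\ol A\otimes_KC$ can be written
$\ell=\ol g\otimes1+1\otimes w$ with $g\in A_1$ and $w\in C_1$.
Assume (i). Only finitely many $W_f$ are non-zero, so general $g$ and $w$ are Lefschetz on the two
factors of all of them. By Lemma~\ref{l:tensor}(1), $\ell$ is Lefschetz of weight $c$ on every $W_f$.
Lemma~\ref{l:ext} gives (ii).
To pass from (ii) to (iii), apply Lemma~\ref{l:deform} to the filtration $F^j=C_{\ge j}N$.
\medskip

\noindent{\em Step 3:} Let $M\ne0$ be self-dual of weight $b$, let $A$ be Gorenstein, and assume (ii).
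For a flat local map with Gorenstein target, the source and the fiber are Gorenstein.
Apply this to $B_C\to A$ and then to $B\to B_C$. It shows that $\ol A/\m\ol A$ and $C/ZC$ are Gorenstein,
so their Hilbert functions are symmetric. Let $t$ be the socle degree of $\ol A/\m\ol A$. We have
\[
h_{W_f}(q)=h_{U_f}(q)\,h_{\ol A/\m\ol A}(q)\,h_{C/ZC}(q)\,(1+q^d+\cdots+q^{d(f-1)}).
\]
By Lemma~\ref{l:dual} this is symmetric about $(b+t+e(C))/2$ for every $f$. Hence $c=b+t+e(C)$.
By Lemma~\ref{l:ext}, a Lefschetz element of $\Gr_C(N)$ is Lefschetz of weight $c$ on each $W_f$.
Now Lemma~\ref{l:tensor}(2) gives (i).
\end{proof}

\begin{corollary}\label{c:gr}
Let $A$ be a graded Artinian Gorenstein algebra of socle degree $c$ over a $c$-good field,
and let $z$ be any linear form of $A$. Then $\Gr_{(z)}(A)$ has the SLP if and only if all central
simple modules of $(A,z)$ have the SLP.
\end{corollary}

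\begin{proof}
Take $M=B=A$ and $C=K[Z]$. The weights in (i) are automatic by Lemma~\ref{l:dual}.
\end{proof}

\begin{remark}
Duality is needed for (ii) $\Rightarrow$ (i). The algebra $A=K[x,z]/(z^2,xz,x^3)\cong\Gr_{(z)}(A)$ has the SLP
of weight $2$, whereas $U_2(A,z)=K$ has weight $0$ and not $1$.
Also, (iii) does not imply (i), even for Gorenstein algebras \cite[Example 6.10]{HW0}.
\end{remark}

\section{Finite free extensions of an algebra with a Lefschetz sequence}\label{s:free}

\begin{definition}\label{d:roots}
Let $A$ be a non-zero graded algebra that is finite and free over $B$, and let $z_1,\ldots,z_r\in B$ be
homogeneous of degrees $d_1,\ldots,d_r$. A {\em system of roots} of this sequence in $A$ consists of Lefschetz
covers $C_i\supset K[Z_i]$ of degree $d_i$ and algebra maps $\psi_i:C_i\to A^{(i-1)}$ for $1\le i\le r$, where
\[
A^{(0)}=A,\qquad A^{(i)}=A^{(i-1)}/\psi_i\bigl((C_i)_+\bigr)A^{(i-1)} .
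\]
We call $F=A^{(r)}/\m A^{(r)}$ the {\em residual fiber}. We require that $\psi_i(Z_i)$ be the image of $z_i$, and that
\begin{equation}\label{e:dim}
\dim A/\m A=\rho(C_1)\cdots\rho(C_r)\,\dim F .
\end{equation}
\end{definition}

For the covers of \ref{d:cover}(1), this asks for linear forms $x_i\in A$ with
$z_i\equiv x_i^{d_i}$ modulo $(x_1,\ldots,x_{i-1})$, subject to \eqref{e:dim}.
A sequence of linear forms always has a system of roots, namely $C_i=K[Z_i]$, and then $F=A/\m A$.
So by Remark~\ref{r:seq}(1) the next theorem contains \cite[Theorem 6.1]{HW}.

\begin{theorem}\label{t:free}
Let $A$ be a finite free graded extension of a graded Artinian algebra $B$. Let $c$ be the top degree of $A$,
and let $K$ be $c$-good. Suppose that $B$ has a Lefschetz sequence with a system of roots in $A$ whose residual
fiber has the SLP. Then $A$ has the SLP.
\end{theorem}

The proof uses the following consequence of \eqref{e:dim}.

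\begin{lemma}\label{l:free}
In Definition~{\rm\ref{d:roots}}, let $r\ge1$. Then $A$ is free over $B_{C_1}=B\otimes_{K[Z_1]}C_1$, and
$A^{(1)}$ is free over $B/(z_1)$. The pairs $(C_i,\psi_i)$, $i\ge2$, form a system of roots of
$z_2,\ldots,z_r$ in $A^{(1)}$ with residual fiber $F$. Moreover
$h_A=h_B\,h_F\prod_i h_{C_i/Z_iC_i}$.
\end{lemma}

\begin{proof}
Put $F_i=A^{(i)}/\m A^{(i)}$. By Nakayama's lemma, $F_{i-1}$ is generated over $C_i/Z_iC_i$ by $\dim F_i$ elements.
So $\dim F_{i-1}\le\rho(C_i)\dim F_i$, and \eqref{e:dim} forces equality for each $i$.
Thus $F_{i-1}$ is free over $C_i/Z_iC_i$, which gives the formula for $h_A$.
We also obtain \eqref{e:dim} for $z_2,\ldots,z_r$.
Similarly, $A$ is generated over $B_{C_1}$ by $\dim F_1$ elements, while
\[
\dim A=\dim B\cdot\dim F_0=\dim B_{C_1}\cdot\dim F_1 .
\]
So $A$ is free over $B_{C_1}$. Reducing modulo $(C_1)_+$ shows that $A^{(1)}$ is free over $B/(z_1)$.
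\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:free}]
We prove a statement about modules. Let $z_1,\ldots,z_r$ be any sequence with a system of roots in $A$ whose
residual fiber $F$ has the SLP, say of weight $t$. Suppose that it is a Lefschetz sequence of weight $b$
for a $B$-module $M$. Put $c'=b+t+\sum_ie(C_i)$, and let $K$ be $c'$-good.
We claim that $M\otimes_BA$ has the SLP of weight $c'$.
For $M=B$ we have $c'=c$ by Lemma~\ref{l:free}, so the claim implies the theorem.

We use induction on $r$. If $r=0$, then $M$ is concentrated in degree $b/2$ and is killed by $\m$.
Hence $M\otimes_BA=M\otimes_KF$, and the claim is clear.
Let $r\ge1$. For each $f$, the sequence $z_2,\ldots,z_r$ is a Lefschetz sequence of weight $b-d_1(f-1)$ for $U_f(M,z_1)$.
By Lemma~\ref{l:free} the induction hypothesis applies to $B/(z_1)\to A^{(1)}$.
It shows that $U_f(M,z_1)\otimes_BA^{(1)}$ has the SLP of weight $c'-e(C_1)-d_1(f-1)$.
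By the same lemma we are in the setting of \ref{n:setup}, with $C=C_1$ and $\ol A=A^{(1)}$.
The claim now follows from Theorem~\ref{t:csm}.
\end{proof}

From now on $R=K[x_1,\ldots,x_n]$ has the standard grading. For an ideal $J\subset K[y_1,\ldots,y_n]$,
we write $J(g_1,\ldots,g_n)$ for the ideal generated by the image of $J$ under $y_i\mapsto g_i$.

\begin{corollary}\label{c:subst}
Let $B=K[y_1,\ldots,y_n]/J$ be graded Artinian with $\deg y_i=d_i$, and let $y_1,\ldots,y_n$ be a Lefschetz sequence for $B$.
\begin{enumerate}
\item Let $g_i\in R_{d_i}$ satisfy $g_i\equiv x_i^{d_i}$ modulo $(x_1,\ldots,x_{i-1})$. Then $R/J(g_1,\ldots,g_n)$
has the SLP, provided that $K$ is $c$-good for its top degree $c$.
\item Let ${\rm char}\,K=0$. For each $i$ let $\gamma_i,g_i\in K[u_i,v_i]$ be coprime non-constant forms with $\deg g_i=d_i$. Then
\[
K[u_1,v_1,\ldots,u_n,v_n]/\bigl((\gamma_1,\ldots,\gamma_n)+J(g_1,\ldots,g_n)\bigr)
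\]
has the SLP.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1) the $g_i$ form a regular sequence, so $R$ is free of rank $d_1\cdots d_n$ over $K[g_1,\ldots,g_n]$.
Take $C_i=K[x_i]$. In (2) take $C_i=K[u_i,v_i]/(\gamma_i)$ and $Z_i=g_i$; the algebra is
$B\otimes_{K[y_1,\ldots,y_n]}(C_1\otimes\cdots\otimes C_n)$.
In both cases $F=K$ and \eqref{e:dim} holds.
\end{proof}

If $B$ is standard graded, Remark~\ref{r:seq}(2) allows us to take $d_1=\cdots=d_n=d$ for any $d\ge1$.

\begin{example}
Let $e_1=x_1+x_2$ and $e_2=x_1x_2$. In \cite[Example 6.3]{HW} it is observed that $K[x_1,x_2]/(e_1^2,e_2^2)$
has the SLP although its base $B=K[e_1,e_2]/(e_1^2,e_2^2)$ does not.
Theorem~\ref{t:free} accounts for this: $e_1,-e_2$ is a Lefschetz sequence for $B$, and $-e_2\equiv x_1^2$ modulo $e_1$.
\end{example}

\section{Lefschetz sequences and the Hodge--Riemann relations}\label{s:hr}

Let $H$ be a graded Artinian $\RR$-algebra and let $\cK\subset H_1$ be a non-empty open convex cone.
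We call the elements of $\cK$ {\em ample} and those of its closure {\em nef}.
A self-dual $H$-module $M$ of weight $b$ has the {\em K\"ahler package} if every $\ell\in\cK$ is Lefschetz of
weight $b$ on $M$ and, for $i\le b/2$, the form $(-1)^i\langle u,\ell^{b-2i}v\rangle$ is positive definite on the
kernel of $\ell^{b-2i+1}$ in $M_i$. Examples include the ring of real $(p,p)$-classes of a smooth complex projective
variety and the Chow ring of a matroid; see \cite{AHL}.

\begin{theorem}\label{t:hr}
Suppose that $H$ has the K\"ahler package. Let $y_1,\ldots,y_r$ be nef elements whose span contains an ample element.
Then $y_1,\ldots,y_r$ is a Lefschetz sequence for $H$. For every $d\ge1$, the algebra
\[
H[x_1,\ldots,x_r]/(x_1^d-y_1,\ldots,x_r^d-y_r),
\]
in which $\deg x_i=1$ and $H_j$ lies in degree $dj$, has the SLP.
\end{theorem}

The Hodge-theoretic input is the following result of Amini, Huh and Larson.
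Statements of this kind go back to the study of degenerating Hodge structures \cite{CKS}.

\begin{proposition}[{\cite[Corollary 1.11]{AHL}}]\label{p:ahl}
If $M$ has the K\"ahler package of weight $b$ and $z$ is nef, then $U_f(M,z)$, with the form
$\langle z^{f-1}u,v\rangle$, has the K\"ahler package of weight $b-f+1$ for the same cone.
\end{proposition}

We explain the translation from \cite{AHL}, where we take the subalgebra generated by $z$.
Their filtration $P_j$ is the sum of those Jordan blocks whose lowest and highest degrees add up to at most $j$.
Their module ${\rm Prim}_z^{\bullet,[f-1]}$ is, in degree $i$, the kernel of $z^f$ on the degree $i$ part of
$P_{2i+f-1}/P_{2i+f-2}$. The generators of degree $i$ of the blocks of size $f$ form a basis of this kernel.
The inclusions $(0:_Mz^f)_i\subset P_{2i+f-1}$ therefore induce an isomorphism from $U_f(M,z)$ to that module.
It respects the action of $H$ and the forms. Finally, their cone $\cK+\RR z$ contains $\cK$.

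\begin{proof}[Proof of Theorem~\ref{t:hr}]
Let $b$ be the socle degree of $H$. By Proposition~\ref{p:ahl}, applied $r$ times, the module
\[
U=U_{f_r}(\cdots U_{f_2}(U_{f_1}(H,y_1),y_2)\cdots,y_r)
\]
has the K\"ahler package of weight $b'=b-\sum(f_i-1)$. All the $y_i$ kill $U$, so some ample element kills $U$.
That element is Lefschetz on $U$, so $U$ is concentrated in degree $b'/2$. This proves the first assertion.
For the second, multiply the degrees by $d$ and apply Theorem~\ref{t:free} with $C_i=\RR[x_i]$ and $F=\RR$.
\end{proof}

\section{Power sums with degrees in arithmetic progression}\label{s:power}

Let $e_j$ be the elementary symmetric polynomial of degree $j$ in $x_1,\ldots,x_n$. For $a\ge1$ and $0\le k\le n$ put
\[
I(n,a,k)=(p_a,\ldots,p_{a+k-1},\,e_{k+1},\ldots,e_n)\subset R .
\]
In this section $K$ is $n$-good. A common zero of these generators has at most $k$ non-zero coordinates,
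and the Vandermonde determinant of their distinct values then shows that it has none.
So $R/I(n,a,k)$ is an Artinian complete intersection.

\begin{theorem}\label{t:power}
Let $a,d\ge1$ and $0\le k\le n$. Let $c$ be the socle degree of the complete intersection
\[
A=R/\bigl(p_{ad},\ldots,p_{(a+k-1)d},\ e_{k+1}(x_1^d,\ldots,x_n^d),\ldots,e_n(x_1^d,\ldots,x_n^d)\bigr).
\]
If the characteristic of $K$ is zero or greater than $\max\{n,c\}$, then $A$ has the SLP.
In particular this holds for $R/(p_{ad},p_{(a+1)d},\ldots,p_{(a+n-1)d})$.
\end{theorem}

We need the central simple modules for $d=1$. In characteristic zero they were determined in
\cite[Theorems 3.1 and 4.1]{HIW}. We give a short version of that computation, valid over any $n$-good field.

\begin{lemma}\label{l:hiw}
Put $m=n-1$ and $R'=K[x_1,\ldots,x_m]$. Up to a shift, every central simple module of $(R/I(n,a,k),x_n)$
is isomorphic to $R'/I(m,a',j)$ for some $a'$ and $j$.
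\end{lemma}

\begin{proof}
Put $z=x_n$ and $I=I(n,a,k)$. Since $I(n,a,0)=I(n,1,n)$, we may assume $k\ge1$.
A prime marks a symmetric polynomial in $x_1,\ldots,x_m$. Put $I'_j=I(m,a,j)$ and $I'_{-1}=R'$.
We repeatedly use the rule $(g_1,\ldots,g_l,uv):u=(g_1,\ldots,g_l,v)$ for a homogeneous regular sequence
$g_1,\ldots,g_l,uv$.
\medskip

\noindent{\em Step 1:} From $e_i=e'_i+ze'_{i-1}$ and $e'_n=0$ we obtain, by induction on $s$,
\[
I:z^s=(p_a,\ldots,p_{a+k-1},\,e_{k+1},\ldots,e_{n-s},\,e'_{n-s},\ldots,e'_m)\qquad(0\le s\le n-k).
\]
For $s<n-k$ the image of this ideal in $R'=R/(z)$ is $I'_k$.
\medskip

\noindent{\em Step 2:} Setting $x_k=\cdots=x_m=0$ identifies $K[e'_1,\ldots,e'_m,z]/(e'_k,\ldots,e'_m)$ with the ring of
polynomials in $x_1,\ldots,x_{k-1},z$ that are symmetric in $x_1,\ldots,x_{k-1}$.
Put $X_\nu=x_\nu-z$ for $\nu<k$, and $X_k=0$. For $0\le j<k$, let $E_j\in K[e'_1,\ldots,e'_{k-1},z]$
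correspond to $e_j(X_1,\ldots,X_k)$. Then $E_j\equiv e'_j$ modulo $z$. Put
\[
L_j=(p_a,\ldots,p_{a+j},\,E_{j+1},\ldots,E_{k-1},\,e'_k,\ldots,e'_m)\qquad(-1\le j<k),
\]
so that $L_{k-1}=I:z^{n-k}$ and $L_{-1}=R$.

For $0\le j<k$ let $\chi_j(T)=\sum_{i=0}^j(-1)^iE_iT^{j-i}$. Under the above identification, Newton's identities give
\[
\sum_{\nu=1}^k\chi_j(X_\nu)=(-1)^j(k-j)E_j,\qquad
\sum_{\nu=1}^kX_\nu^s\chi_j(X_\nu)\in(E_{j+1},\ldots,E_{k-1})\quad(s\ge1).
\]
Hence
\[
\sum_{\nu=1}^k(X_\nu+z)^a\chi_j(X_\nu)\equiv(-1)^j(k-j)z^aE_j \pmod{E_{j+1},\ldots,E_{k-1}} .
\]
As $\chi_j$ is monic, the left side is $p_{a+j}$ plus a combination of $p_a,\ldots,p_{a+j-1}$.
So $z^aE_j$ may replace $p_{a+j}$ as a generator of $L_j$. By descending induction on $j$, the ideal $L_j$ contains $I$,
is a complete intersection, and satisfies $L_j:z^a=L_{j-1}$. For $0\le s<a$ the image of $L_j:z^s$ in $R'$ is $I'_j$.
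\medskip

\noindent{\em Step 3:} Each central simple module is therefore of the form $I'_{j-1}/I'_j$.
For $j=0$ this is $R'/I(m,a,0)$. Let $j\ge1$. If $a=1$, both ideals equal $(e'_1,\ldots,e'_m)$ and the quotient is zero.
If $a\ge2$, Newton's identity allows $e'_jp'_{a-1}$ to replace $p'_{a+j-1}$ as a generator of $I'_j$.
Thus $I'_{j-1}=I'_j+(e'_j)$ and $I'_j:e'_j=I(m,a-1,j)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:power}]
By Lemma~\ref{l:hiw}, Remark~\ref{r:seq}(3) and induction on $n$, the sequence $x_n,\ldots,x_1$ is a Lefschetz sequence for
$R/I(n,a,k)$. Multiply the degrees by $d$ and apply Corollary~\ref{c:subst}(1) with $g_i=x_i^d$,
taking the variables in reverse order.
\end{proof}

\begin{corollary}\label{c:ap}
Let ${\rm char}\,K=0$, and let $d$ have no prime factor greater than $n$. If $b\ge1$ and
$R/(p_b,p_{b+d},\ldots,p_{b+(n-1)d})$ is Artinian, then it has the SLP.
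\end{corollary}

\begin{proof}
By Theorem~\ref{t:power} it suffices to show that $d$ divides $b$ (compare \cite{Chen}).
Otherwise some prime $l\le n$ divides $d/\gcd(b,d)$. There is then a $d$-th root of unity $\zeta\in\ol K$ such that
$\zeta^b$ has order $l$. The point $(1,\zeta,\ldots,\zeta^{l-1},0,\ldots,0)$ is a common zero of the generators,
a contradiction.
\end{proof}

\begin{remark}\label{r:open}
(1) The same argument shows which complete intersections of power sums in arithmetic progression are not covered.
They have $d/\gcd(b,d)>1$, and every prime factor of this number exceeds $n$. We prove nothing about them.

(2) The bound $c$ on the characteristic $p$ cannot be lowered in general. For $k=n$, Step 2 above and symmetry give
$x_i^{nad}=0$ in $A$. If $nad\le p\le c$, then $\ell^p=0$ for every linear form $\ell$, and the SLP fails.
\end{remark}

\section{Further applications}\label{s:more}

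In this section ${\rm char}\,K=0$ and $S=K[e_1,\ldots,e_n]$.
Propositions 8.1 and 8.3 of \cite{HW} concern ideals $J\subset S$ for which $S/J$ is generated by $e_1$.
The following includes them, and does not require $S/J$ to have the SLP.

\begin{proposition}\label{p:two}
Let $B=S/J$ be a graded Artinian Gorenstein algebra such that the algebra $B/(e_n)$ is generated by one homogeneous element.
Then $x_n,\ldots,x_1$ is a Lefschetz sequence for $R/JR$. Hence $R/(JR)(x_1^d,\ldots,x_n^d)$ has the SLP for every $d\ge1$.
\end{proposition}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $S'$ be the ring of symmetric polynomials in
$R'=K[x_1,\ldots,x_{n-1}]$. Put $T=S'[x_n]$ and $D=T/JT$. Since $R$ is free over $T$,
\[
U_f(R/JR,x_n)\cong U_f(D,x_n)\otimes_{S'}R' .
\]
Now $U_f(D,x_n)$ is a subquotient of $D/(x_n)\cong B/(e_n)$, which has the form $K[s]/(s^N)$.
If it is non-zero, it is therefore a shift of $S'/J'$, where $S'/J'\cong K[s]/(s^{N'})$.
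The ideal $J'$ satisfies the hypothesis in $n-1$ variables. So $x_{n-1},\ldots,x_1$ is a Lefschetz sequence for each
central simple module of $(R/JR,x_n)$.
The algebra $R/JR$ is Gorenstein, being free over $B$ with fiber $R/(e_1,\ldots,e_n)$.
Now use Remark~\ref{r:seq}(3) and Corollary~\ref{c:subst}(1).
\end{proof}

\begin{example}
We have $S/(e_n)=K[p_1,\ldots,p_{n-1}]$. So the proposition applies to every regular sequence consisting of $n-2$ of
$p_1,\ldots,p_{n-1}$ and two arbitrary symmetric forms, for instance two power sums of any degrees.
\end{example}

For the last application, let $h:\{1,\ldots,n\}\to\{1,\ldots,n\}$ be non-decreasing with $h(k)\ge k$, and let $a\ge1$. Put
\[
q_k=\sum_{i=1}^k y_i^{\,a}\prod_{j=k+1}^{h(k)}(y_i-y_j),\qquad Q_h=(q_1,\ldots,q_n)\subset P=K[y_1,\ldots,y_n].
\]

\begin{theorem}\label{t:hess}
For all $h$, $a$ and $d\ge1$, the algebra $R/Q_h(x_1^d,\ldots,x_n^d)$ is an Artinian complete intersection with the SLP.
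\end{theorem}

If $h(k)=n$ for all $k$, this is the power sum algebra of the introduction.
If $a=d=1$, it is the cohomology ring of a regular nilpotent Hessenberg variety \cite{AHHM}, whose SLP was proved in \cite{AHMMS}.
The vectors in Step 1 below, and the passage to invariants in Step 2, are adapted from those two papers.

\begin{proof}
The algebra is defined over $\mathbb Q$, so we may take $K=\RR$. Put
\[
I=(p_a(y),\ldots,p_{a+n-1}(y)),\quad
\Delta_h=\prod_{k<j\le h(k)}(y_k-y_j),\quad \beta=\prod_{j>h(k)}(y_k-y_j).
\]

\noindent{\em Step 1:} We show that $Q_h$ is a complete intersection and equals $I:\beta$.
Let $D\subset P^n$ be the module of vectors $\theta$ such that $y_i-y_j$ divides $\theta_i-\theta_j$ whenever $i<j\le h(i)$.
Let $\theta^{(k)}$ have $i$-th entry $\prod_{j=k+1}^{h(k)}(y_i-y_j)$ for $i\le k$, and $0$ for $i>k$.
It lies in $D$ because $h$ is non-decreasing.
If $\theta\in D$ vanishes beyond the $k$-th entry, then $\theta^{(k)}_k$ divides $\theta_k$.
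So the $\theta^{(k)}$ generate $D$. Their determinant is $\Delta_h$.

The vectors $(y_1^s,\ldots,y_n^s)$, $0\le s<n$, lie in $D$ and have determinant $\pm\Delta_h\beta$.
They are therefore obtained from the $\theta^{(k)}$ by a matrix of determinant $\pm\beta$.
Taking scalar products with $(y_1^a,\ldots,y_n^a)$, we see that the same matrix expresses the generators of $I$ through the $q_k$.
Hence $I\subset Q_h$ and $Q_h$ is a complete intersection.
The usual linkage formula for two nested complete intersections \cite[Section 2.3]{BH} gives $I:\beta=Q_h$.
\medskip

\noindent{\em Step 2:} We construct a quotient $H$ of $P$ with the K\"ahler package.
Fix a diagonal matrix $\sigma$ with distinct entries. Let $X$ be the variety of complete flags $V_\bullet$ in $\CC^n$ with
$\sigma V_k\subset V_{h(k)}$ for all $k$. We use the following facts from \cite{DPS,Tym,AHHM}.
The variety $X$ is smooth and projective, of pure dimension $\sum(h(k)-k)$, and has no odd cohomology.
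The fixed points of the diagonal torus $T$ are the coordinate flags, indexed by $w\in S_n$.
Restriction to them identifies $H^*_T(X)$ with the ring of maps $\phi:S_n\to\RR[t_1,\ldots,t_n]$ such that
\[
t_{w(i)}-t_{w(j)}\ \text{ divides }\ \phi(w)-\phi(w\cdot(i\,j))\qquad(i<j\le h(i)).
\]
Here $-t_i$ is the Chern class of the $i$-th coordinate line, and $y_i=-c_1(V_i/V_{i-1})$ is the map $w\mapsto t_{w(i)}$.
The integral of $\phi$ over $X$ is $\sum_w\phi(w)/w(\Delta_h(t))$.
The group $S_n$ acts by ring automorphisms through $(v\phi)(w)=v(\phi(v^{-1}w))$.
From these formulas, the action permutes the $t_i$, commutes with integration, and has $P$ as its ring of invariants.

Let $\cX$ be the associated bundle over $(\mathbb P^{a-1})^n$ with fiber $X$. A point of $\cX$ consists of lines
$L_1,\ldots,L_n$ in $\CC^a$ and a complete flag in $L_1\oplus\cdots\oplus L_n\subset\CC^{an}$ with $\sigma V_k\subset V_{h(k)}$.
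By the Leray--Hirsch theorem,
\[
H^*(\cX)=H_T^*(X)/(t_1^a,\ldots,t_n^a).
\]
We grade this ring by half the cohomological degree. Since $V_n$ determines the $L_i$, the variety $\cX$ is a smooth closed
subvariety of the variety of flags $V_1\subset\cdots\subset V_n$ in $\CC^{an}$.
The Pl\"ucker classes of the latter restrict to $\omega_k=y_1+\cdots+y_k$, so positive combinations of
$\omega_1,\ldots,\omega_n$ are ample. The diagonal torus of $GL_{an}$ acts on $\cX$ with finitely many fixed points,
so all cohomology is of type $(p,p)$. Thus the hard Lefschetz theorem and the Hodge--Riemann relations hold on
$H^*(\cX)$ for these combinations.

Put $H=H^*(\cX)^{S_n}$. Taking invariants is exact, so $H$ is a quotient of $P$.
The group preserves $\int_\cX$ and fixes the $y_i$, so $H$ is an orthogonal direct summand of the $P$-module $H^*(\cX)$.
Hence $H$ has the K\"ahler package for the cone of positive combinations of the $\omega_k$, which is open in $H_1$.
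\medskip

\noindent{\em Step 3:} We show that $H=P/Q_h$. For $g\in P$, the number $\varphi_h(g)=\int_\cX g$ is the coefficient of
$(t_1\cdots t_n)^{a-1}$ in $\sum_ww\bigl(g(t)/\Delta_h(t)\bigr)$.
By Poincar\'e duality in $H$, the kernel of $P\to H$ is $\{g:\varphi_h(gP)=0\}$.

First let $h=h_0$ be the constant function $n$. The class $p_j(y)=p_j(t)$ vanishes for $j\ge a$, so $H$ is a quotient
of the Gorenstein algebra $P/I$. Both have top degree $n(a-1)+\binom n2$, so $H=P/I$.
For general $h$ we have $\varphi_h(g)=\varphi_{h_0}(\beta g)$. Hence the kernel is $I:\beta=Q_h$.

By Theorem~\ref{t:hr}, $\omega_1,\ldots,\omega_n$ is a Lefschetz sequence for $P/Q_h$.
By Remark~\ref{r:seq}(2), so is $y_1,\ldots,y_n$. Corollary~\ref{c:subst}(1) completes the proof.
\end{proof}

\end{document}
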